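# A dichotomy for approximating OWA-Winner with Borda utilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Skowron, Faliszewski and Lang gave a polynomial-time approximation scheme (PTAS) for OWA-Winner with Borda utilities when the weights are supported on a constant number of top positions. Assuming FPT ≠ W[1], we determine exactly which recursively enumerable classes of weight vectors admit a PTAS. The weights need not be monotone. For arbitrary nonincreasing weights and committee size $K$, we give a deterministic $(1-1/\sqrt K)$-approximation and show that the order $1/\sqrt K$ is optimal unless P = NP. The dichotomy rests on a constant-factor W[1]-hardness result for Minimum $k$-Union, which we also prove.

## 1. Introduction

An instance of OWA-Winner [1] consists of $n$ agents, a set $A$ of $m\ge2$ items, utilities $u_i(a)\ge0$, and a rational weight vector $\alpha=(\alpha_1,\dots,\alpha_K)\ge0$. We normalize so that $\sum_j\alpha_j=1$ and the largest utility is 1. A *committee* is a set of $K$ items. We seek a committee $W$ maximizing
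$$F(W)=\frac1n\sum_{i=1}^n\sum_{j=1}^K\alpha_j\,u_i^{(j)}(W),$$
where $u_i^{(j)}(W)$ is the $j$-th largest utility of agent $i$ on $W$. The maximum is denoted OPT.

With *Borda utilities*, each agent ranks the items, and rank $t$ has utility $(m-t)/(m-1)$. Utilities are *$(\beta,\gamma)$-non-finicky* if each agent has utility at least $\beta$ for at least $\gamma m$ items. The *$\ell$-best* vector is uniform on the first $\ell$ positions. The *$\ell$-median* vector puts all its weight on position $\ell$.

### Best previous results

* Skowron, Faliszewski and Lang [1] proved a ratio of $1-1/e$ for nonincreasing weights. For Borda utilities they gave a PTAS for weights supported on a constant number of top positions, for geometric weights, and for $(K-o(K))$-best weights. They asked about arithmetic, harmonic, $K/2$-best and $K$-median weights.
* Barman, Fawzi and Fermé [2], extending [3, 4], obtained the *Poisson concavity ratio* for nonincreasing weights and approval utilities. By identity (1) below, their algorithm applies to all utilities. The ratio is about $0.7965$ for harmonic weights and $1-\Theta(1/\sqrt\ell)$ for $\ell$-best weights.
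* For Borda utilities, Munagala, Shen and Wang [5] obtained $1-1/(K+1)$ for 1-best and $1-O(\ell/K)$ for $\ell$-best weights, both greedily (up to a constant factor in the error) and by derandomizing a uniformly random committee. They asked for extensions to other rules.

These methods implicitly settle three of the four questions of [1] for Borda utilities. The Poisson ratio tends to 1 for arithmetic and $K/2$-best weights, and a random committee suffices for harmonic weights.

They do not give a PTAS for all nonincreasing weights. If $\alpha_1=1/2$ and the other weights are equal, the two guarantees tend to $1-1/e$ and $3/4$. Even for $\ell$-best weights, both give only $1-\Theta(K^{-1/3})$ at $\ell=K^{2/3}$. We know of no earlier classification of the weight vectors that admit a PTAS.

### New results

A *$(\delta,\eta)$-window* is a set of consecutive positions $\{a,\dots,b\}\subseteq[K]$ with $a\ge\delta K$ and $b-a\le\eta K$. Its weight is $\alpha_a+\dots+\alpha_b$.

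**Definition.** A class $\mathcal A$ of weight vectors is *diffuse* if for all $\delta,\mu>0$ there is $\eta>0$ with the following property: in every $\alpha\in\mathcal A$ of length $K\ge1/\eta$, every $(\delta,\eta)$-window has weight at most $\mu$.

Any smaller $\eta$ then works too. Informally, weight may concentrate at the top of the vector and nowhere else.

**Theorem 1 (dichotomy).** Consider OWA-Winner with Borda utilities, where $\alpha\in\mathcal A$ is part of the input.

(a) If $\mathcal A$ is diffuse, there is a deterministic PTAS.

(b) Suppose $\mathcal A$ is recursively enumerable and not diffuse. Then there is $\varepsilon>0$ such that, unless FPT = W[1], no $(1-\varepsilon)$-approximation runs in time $f(K)\cdot\mathrm{poly}(\text{input size})$ for any computable $f$.

(c) For $K$-median weights, no algorithm with such a running time achieves any positive constant ratio, unless FPT = W[1].

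Here are some consequences.

* For fixed $B$, the vectors with $\alpha_j\le B/j$ for all $j$ form a diffuse class, since a window has weight at most $2B\eta/\delta$. For $B=1$ this class contains **all nonincreasing vectors**. Larger $B$ covers non-submodular objectives such as increasing arithmetic weights, the interquartile mean, and the mean of the worst $K/2$ items.
* Assuming FPT ≠ W[1], for computable $\ell$ the $\ell(K)$-median has a PTAS if and only if $\ell(K)=o(K)$.
* Under the same assumption, the Hurwicz weights $(\lambda,0,\dots,0,1-\lambda)$ have no PTAS for fixed $\lambda<1$, and the $K$-median question of [1] has a negative answer.

**Theorem 2 (optimal rate).** Consider Borda utilities.

(a) A deterministic polynomial-time algorithm achieves ratio $1-1/\sqrt K$ for every nonincreasing $\alpha$ given in the input.

(b) For some constant $c>0$, achieving ratio $1-c/\sqrt K$ is NP-hard, even for $K/2$-best weights.

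**Theorem 3.** For fixed $\beta,\gamma,\varepsilon>0$, there is a polynomial-time $(\beta-\varepsilon)$-approximation for $(\beta,\gamma)$-non-finicky utilities and arbitrary nonincreasing weights.

Theorem 3 removes the constant-support assumption from the corresponding result of [1]. The hardness in Theorem 1 comes from the next result.

**Theorem 4.** Given a list of finite sets (repetitions allowed) and integers $\kappa\geq1$ and $U\ge100$, it is W[1]-hard, parameterized by $\kappa$, to distinguish the following cases:

* some $\kappa$ members of the list have a union of size at most $U$;
* every $\kappa$ members have a union of size greater than $1.01\,U$.

The parameterized gaps we know of for this problem and for Densest $k$-Subgraph assume Gap-ETH [6] or a planted-clique hypothesis [7]. Avoiding Gap-ETH matters in view of the recently announced refutations of ETH (see [8]). All our reductions are deterministic.

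## 2. Preliminaries

For real $y$, let $\Phi(y)=\sum_{j\le y}\alpha_j$. Choose an agent $i$ and a threshold $\vartheta\in(0,1]$ uniformly, and put $T=\{a:u_i(a)\ge\vartheta\}$. Then
$$F(W)=\sum_j\alpha_j\Pr[\,|W\cap T|\ge j\,]=\mathbb E\,\Phi(|W\cap T|).\tag{1}$$
The distribution of $T$ is explicit and has support of size at most $n(m+1)$. For Borda utilities, $T$ is the length-$t$ prefix of a random agent's ranking, with $t$ uniform in $[m-1]$.

Let $P_K=\{x\in[0,1]^A:\sum_ax_a=K\}$, and write $x(T)=\sum_{a\in T}x_a$.

We use *pipage rounding* [9]. Suppose $G$ is polynomial-time computable on $P_K$ and convex along every direction $e_a-e_b$. Then from $z\in P_K$ we can compute a committee $W$ with $G(\mathbf 1_W)\ge G(z)$. To do so, take two fractional coordinates $a,b$ and move to the better endpoint of the feasible segment in direction $e_a-e_b$. Each step makes another coordinate integral.

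**Lemma 5.** Given $z\in P_K$ with positive coordinates, we can compute in polynomial time a committee $W$ with
$$\mathbb E\,\frac{(|W\cap T|-z(T))^2}{z(T)}\le1,$$
where $T=\emptyset$ contributes zero.

*Proof.* Put
$$\Gamma(v)=\mathbb E\,\frac{(v(T)-z(T))^2+\sum_{a\in T}v_a(1-v_a)}{z(T)}.$$
Then $\Gamma(z)\le1$. Along $e_a-e_b$, the numerator has second derivative $-4$ if $a,b\in T$, and $0$ otherwise. Apply pipage rounding to $-\Gamma$. ∎

## 3. The approximation scheme

We use exhaustive sampling, in the spirit of Arora, Karger and Karpinski [10], to reproduce approximately the counts $|W^*\cap T|$ of an optimal committee $W^*$. Mixing in the uniform fractional committee takes care of the top positions. A combination of LP rounding and uniform sampling appears in [5].

**Proposition 6.** Fix a diffuse class and rational $\varepsilon,\gamma\in(0,1)$. On $(\beta,\gamma)$-non-finicky instances, we can compute in polynomial time a committee with $F(W)\ge\beta\,\mathrm{OPT}-6\varepsilon$.

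*Proof.* **Parameters.** Let $L=\lceil1/\varepsilon\rceil$ and $\rho_0=1$. For $0\le h<L$, choose a rational $\eta_h\le\rho_h$ witnessing diffuseness for $(\delta,\mu)=(\rho_h,\varepsilon)$. Set
$$\lambda_h=\varepsilon\eta_h,\qquad\rho_{h+1}=\gamma\lambda_h/2.$$
These are constants. If $K<\rho_L^{-2}$, solve the instance by enumeration.

Otherwise, the $L$ intervals $(\rho_{h+1}K,\rho_hK]$ are disjoint, so the positions in one of them have total weight at most $\varepsilon$. Fix such an $h$, and write $\rho,\rho',\eta,\lambda$ for $\rho_h,\rho_{h+1},\eta_h,\lambda_h$. Since $K\ge\rho'^{-2}$, we have
$$K\ge1/\eta,\qquad\sqrt K\le\lambda K,\qquad2/(\rho'K)\le\varepsilon.$$

**Algorithm.** Let $s=\lceil\lambda^{-2}\rceil$. For each of the $m^s$ sequences of $s$ items, do the following.

1. Let $y_T$ be $K/s$ times the number of entries of the sequence that lie in $T$.
2. By linear programming, find $x\in P_K$ minimizing $\mathbb E|x(T)-y_T|$.
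3. Set $z_a=(1-\lambda)x_a+\lambda K/m$, and round $z$ by Lemma 5.

Return the best committee found.

**Analysis.** Let $Y^*=|W^*\cap T|$. If the entries of the sequence are drawn independently and uniformly from $W^*$, then $y_T$ has mean $Y^*$ and standard deviation at most $K/(2\sqrt s)\le\lambda K/2$. So some sequence satisfies $\mathbb E_T|y_T-Y^*|\le\lambda K/2$.

Consider that iteration, let $W$ be its committee, and put $Y=|W\cap T|$. We have three bounds:

* $\mathbb E|x(T)-Y^*|\le\lambda K$, because $\mathbf 1_{W^*}$ is feasible in step 2;
* $|z(T)-x(T)|\le\lambda K$ for every $T$;
* $\mathbb E|Y-z(T)|\le\sqrt K\le\lambda K$, by Lemma 5 and Cauchy–Schwarz.

Hence $\mathbb E|Y-Y^*|\le3\varepsilon\eta K$, and so $\Pr[\,|Y-Y^*|>\eta K\,]\le3\varepsilon$. We now compare the terms of (1) for $W$ and $W^*$ in three ranges.

*Positions $j>\rho K$.* When $|Y-Y^*|\le\eta K$, those positions with $Y<j\le Y^*$ form a $(\rho,\eta)$-window or the empty set. Their weight is at most $\varepsilon$. The loss in this range is therefore at most $4\varepsilon$.

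*Positions $\rho'K<j\le\rho K$.* The loss is at most $\varepsilon$, by the choice of $h$.

*Positions $j\le\rho'K$.* With probability at least $\beta$ we have $|T|\ge\gamma m$, and then $z(T)\ge\lambda\gamma K=2\rho'K$. If also $Y<j$, then
$$(Y-z(T))^2/z(T)\ge z(T)/4\ge\rho'K/2.$$
By Lemma 5 this has probability at most $2/(\rho'K)\le\varepsilon$. Thus
$$\Pr[Y\ge j]\ge\beta-\varepsilon\ge\beta\Pr[Y^*\ge j]-\varepsilon.$$

Adding the three ranges proves the proposition. ∎

**Proof of Theorem 1(a).** Borda utilities are $(1-\varepsilon,\varepsilon/2)$-non-finicky. Proposition 6 therefore gives $F(W)\ge\mathrm{OPT}-7\varepsilon$. It remains to bound OPT below by a constant.

Let $\eta_*\le1/2$ witness diffuseness for $\delta=\mu=1/2$. If $K<1/\eta_*$, use enumeration. Otherwise, the positions $j<(1-\eta_*)K$ carry at least half the weight. In a uniformly random committee, an agent's $j$-th best item has expected rank $j(m+1)/(K+1)\le jm/K$. Its expected utility is thus at least $1-j/K$. Hence $\mathrm{OPT}\ge\eta_*/2$, and this bound does not depend on $\varepsilon$. ∎

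**Proof of Theorem 3.** For nonincreasing weights, $\Phi(j)\ge j/K$ for $j=0,\dots,K$. A uniformly random committee then shows that $\mathrm{OPT}\ge\mathbb E|T|/m\ge\beta\gamma$. Apply Proposition 6 with an error parameter at most $\varepsilon\beta\gamma/6$. ∎

## 4. A constant gap for Minimum $k$-Union

We reduce from $k$-Clique. Vertices are represented by binary subspaces, chosen so that a space of a prescribed dimension can hold $k$ of them but not $k+1$. This plays the role of the threshold graphs of Lin [11]. We then force any nearly optimal union to be close to such a space.

Let $\mathbb F$ be the algebraic closure of $\mathbb F_2$. The first lemma uses generic polynomials, in the spirit of random algebraic constructions [12].

**Lemma 7.** Given $k,r\ge1$, put $t=(k+1)r+1$. One can compute polynomials $\varphi_1,\dots,\varphi_t$ in $r$ variables over a finite subfield of $\mathbb F$ with the following property. For all distinct $p_0,\dots,p_k\in\mathbb F^r$, the values $\varphi_j(p_i)$ span an $\mathbb F_2$-space of dimension greater than $kt$.

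*Proof.* Let $\mathcal P$ be the space of $t$-tuples of polynomials over $\mathbb F$ of degree at most $k$, and let $M=\dim\mathcal P$. For distinct points $p=(p_0,\dots,p_k)$, the evaluation map $\mathrm{ev}_p:\mathcal P\to\mathbb F^{(k+1)t}$ is surjective. Indeed, a product of $k$ affine functions can be chosen to vanish at any $k$ of the points and not at the remaining one.

If $\varphi$ fails at $p$, then $R\,\mathrm{ev}_p(\varphi)=0$ for some binary $t\times(k+1)t$ matrix $R$ of rank $t$. Fix $R$. The pairs $(p,\varphi)$ with distinct points that satisfy this equation form a locally closed algebraic set. Its fibre over each $p$ has dimension $M-t$, so its dimension is at most
$$(k+1)r+M-t=M-1.$$
Its projection to $\mathcal P$ therefore lies in a proper closed subset. There are finitely many matrices $R$, so some $\varphi\in\mathcal P$ never fails.

To find one, enumerate the tuples over finite subfields of $\mathbb F$. For each tuple, the required property is a first-order sentence about an algebraically closed field, so it is decidable by quantifier elimination. ∎

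The second lemma is a standard stability fact, of the kind used in linearity testing [13]. We include a proof with explicit constants.

**Lemma 8.** Let $S$ be a nonempty subset of a finite $\mathbb F_2$-space. Suppose $a+b\in S$ for at least $0.95|S|^2$ pairs $(a,b)\in S^2$. Then some subspace $H$ satisfies $|H|\le\frac43|S|$ and $|S\setminus H|\le\frac15|S|$.

*Proof.* Let $d(z)=|S\setminus(S+z)|/|S|$. Then $d(z+z')\le d(z)+d(z')$ and $\sum_z(1-d(z))=|S|$. The hypothesis gives
$$\sum_{z\in S}d(z)=\sum_{z\notin S}(1-d(z))\le|S|/20.$$
The set $H=\{z:d(z)\le1/4\}$ therefore satisfies both size bounds, and it contains 0.

Let $S_0=\{z\in S:d(z)\le1/8\}$, so that $|S\setminus S_0|\le\frac25|S|$. Let $v$ be a sum of two elements of $H$. All elements of $v+S_0$ have $d\le5/8$, so at most $\frac2{15}|S|$ of them lie outside $S$. Since $\frac2{15}+\frac25<\frac35$, the set $v+S_0$ meets $S_0$. Hence $d(v)\le1/4$, and $H$ is closed under addition. ∎

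**Proof of Theorem 4.** Let $(V,E)$ be an instance of $k$-Clique, with $k\ge3$ and $|E|\ge\binom k2$. Set
$$r=1200k,\quad t=(k+1)r+1,\quad D=kt,\quad s=\binom k2,\quad w=\Big\lfloor\frac{2^D}{200s}\Big\rfloor\ge\frac{2^D}{400s}.$$
Take the polynomials of Lemma 7, defined over $\mathbb F_{Q_0}$. Let $Q$ be the least power of $Q_0$ with $Q\ge2^D$ and $Q^r\ge|V|$. Then $Q^r\le f(k)|V|$ for a computable $f$.

Assign distinct points $p_v\in\mathbb F_Q^r$ to the vertices, and let
$$H_v=\mathrm{span}\{\varphi_1(p_v),\dots,\varphi_t(p_v)\}\subseteq\mathbb F_Q.$$
All spans and dimensions are over $\mathbb F_2$.

The universe is the disjoint union of $\mathbb F_Q$ and $E\times[w]$. For each edge $uv$ and each $y\in\mathbb F_Q^r$, the list contains the set
$$\mathrm{span}(H_u,H_v,y_1,\dots,y_r)\ \cup\ (\{uv\}\times[w]).$$
Put $\kappa=s2^{Dr}$ and $U=2^D+sw\le1.005\cdot2^D$. This is an FPT reduction, and $\kappa$ depends only on $k$.

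**Completeness.** The spaces $H_v$ of a $k$-clique lie in a common $D$-dimensional subspace $H$. Choose all pairs $(uv,y)$ with $uv$ in the clique and $y\in H^r$. These are $\kappa$ members whose union has size at most $U$.

**Soundness.** Suppose there is no $k$-clique, but some $\kappa$ members have a union of size at most $1.01U\le1.02\cdot2^D$. They use at most $1.02\cdot2^D/w\le408s$ edges. So they use at least $2^{Dr}/408$ distinct tuples $y$.

Let $S$ be the part of the union in $\mathbb F_Q$, and let $\Pi=\{(a,b)\in S^2:a+b\in S\}$. For every tuple used, the pairs $(y_1,y_2),(y_3,y_4),\dots$ all lie in $\Pi$. Hence $|\Pi|^{r/2}\ge2^{Dr}/408$, and
$$|\Pi|\ge408^{-2/r}\,4^D\ge0.99\cdot4^D\ge0.95|S|^2.$$
Lemma 8 gives a subspace $H$ with $|H|<2^{D+1}$, so $\dim H\le D$. The set $X=S\setminus H$ has size at most $2^D/4$.

By Lemma 7, at most $k$ vertices $v$ have $H_v\subseteq H$. They induce at most $s-1$ edges. So at most $(s-1)2^{Dr}$ chosen members have their span inside $H$.

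Now fix a used edge $uv$. We count the chosen members $(uv,y)$ whose span is not inside $H$. Each such span is contained in $S$.

* Suppose $H_u+H_v$ contains some $z\notin H$. For each $i$, either $y_i$ or $y_i+z$ lies in $X$. This leaves at most $(2|X|)^r$ tuples.
* Otherwise $J=\{j:y_j\notin H\}$ is nonempty. Replace $y_i$ by $y_i+y_{\min J}$ for each $i\notin J$. The result lies in $X^r$, and together with $J$ it determines $y$. Again there are at most $(2|X|)^r$ tuples.

The total number of chosen members is therefore at most
$$(s-1)2^{Dr}+408s\cdot2^{-r}\,2^{Dr}<\kappa,$$
since $2^r>408s$. This is a contradiction. ∎

## 5. Hardness for non-diffuse classes

An *approval system* consists of testers, at least $\kappa$ objects, and a relation saying which testers approve which objects. Its *value*, $\mathrm{val}$, is the maximum, over sets of $\kappa$ objects, of the fraction of testers who approve all of them.

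**Lemma 9.** Given an approval system and a rational $p\in[1/2,1]$, it is W[1]-hard, parameterized by $\kappa$, to distinguish $\mathrm{val}\ge p$ from $\mathrm{val}\le p-10^{-5}$.

*Proof.* The objects are the members of the list in Theorem 4. Embed the universe in $\mathbb Z_q$, where $q\ge200U$ is a prime of polynomial size. Let $N=\lfloor q/(200U)\rfloor$ and $x=UN/q\in[1/400,1/200]$.

The testers are the pairs $(a,b)\in\mathbb Z_q^2$. A tester *marks* an element $\omega$ if $(a\omega+b\bmod q)<N$, and approves the sets with no marked element. For a random tester, the marks are pairwise independent and each has probability $x/U$. Put $p=1-x$.

A union of size at most $U$ is unmarked with probability at least $p$. A union of size greater than $1.01U$ contains $\lceil1.01U\rceil\le1.02U$ elements. By Bonferroni's inequality, one of these is marked with probability at least $1.01x-(1.02x)^2/2\ge x+10^{-5}$. ∎

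The next lemma embeds an approval system into any sufficiently narrow heavy window, whatever the other weights are.

**Lemma 10.** Fix rationals $\delta\in(0,1]$ and $\xi\in(0,1/2)$. There is a computable function $\eta(\kappa)>0$ with the following property. Suppose we are given an approval system and a vector $\alpha$ of length $K\ge1/\eta(\kappa)$ that has a $(\delta,\eta(\kappa))$-window of weight at least $\mu$. Then in polynomial time we can construct a Borda instance with weights $\alpha$, and rationals $B\ge0$ and $C\ge\delta\mu/2$, such that
$$|\mathrm{OPT}-B-C\cdot\mathrm{val}|\le3\xi.$$
For $K$-median weights and the window $\{K\}$, we also have $|\mathrm{OPT}-\mathrm{val}|\le4\xi$.

*Proof.* **Choosing a scale.** Set
$$\zeta=\frac{\xi}{2\kappa^2},\qquad\theta_h=\xi\delta\,(\zeta/8)^h,\qquad L=\lceil1/\xi\rceil,\qquad\eta(\kappa)=\xi\theta_L^2.$$
In particular $K\ge2\kappa^2$. Let $cK$ be the first position of the window, and write $\Psi(x)=\Phi(xK)$.

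For $h=1,\dots,L$, the sets $(c-\theta_{h-1},c+\theta_{h-1}]\setminus(c-\theta_h,c+\theta_h]$ are disjoint. Choose $h$ so that the positions $j$ with $j/K$ in the $h$-th set have weight at most $\xi$. Put
$$\theta=\theta_h,\qquad\tau=\theta_{h-1}/2=4\theta/\zeta,\qquad g=c-\tau\in[\delta/2,1),$$
$$\Psi_0=\Psi(c-\theta),\qquad\Delta=\Psi(c+\theta)-\Psi_0\ge\mu.$$
By the choice of $h$,
$$\Psi(c-2\tau)\ge\Psi_0-\xi,\qquad\Psi(c+2\tau)\le\Psi_0+\Delta+\xi.\tag{2}$$
We take $B=1-g+g\Psi_0$ and $C=g\Delta$.

**The instance.** Make $\lceil K/\kappa\rceil$ *copies* of each object, and let $R\ge K$ be the total number of copies. Add *fillers* so that the number $m$ of items is the least prime with $m-1\ge(R+2)/\xi$. Identify the items with $\mathbb Z_m$.

A tester approves a copy if it approves the underlying object, and it approves no filler. Define $\pi_i(v)=\min(1,c+2\theta)$ if tester $i$ approves item $v$, and $\pi_i(v)=g$ otherwise.

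There is one agent $(i,a,b)$ for each tester $i$ and all $a,b\in\mathbb Z_m$ with $a\ne0$. This agent calls $v$ *high* if $(av+b\bmod m)<\pi_i(v)m$, and *low* otherwise. The agent's ranking is
$$\text{high copies}\ \succ\ \text{high fillers}\ \succ\ \text{low copies}\ \succ\ \text{low fillers},$$
with an arbitrary order inside each group.

**The score of a committee.** Fix $W$, and let $X$ be the fraction of $W$ that is high for a random agent. Put $G=\lceil gm\rceil$. Each agent has at least $G$ high items and at most $G$ high fillers.

Prefixes of length at most $G$ contain only high items, and they make up at least a $g$ fraction of the $m-1$ prefixes. By (1),
$$F(W)\le1-g+g\,\mathbb E\Psi(X).\tag{3}$$

Prefixes of length at least $R$ contain all high copies, and those of length at least $R+G$ contain all copies. So if $W$ has no fillers, then
$$1-F(W)\le\frac{R+G(1-\mathbb E\Psi(X))}{m-1}.$$
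Since $G\le g(m-1)+2$, every such $W$ satisfies
$$F(W)\ge1-g+g\,\mathbb E\Psi(X)-\xi.\tag{4}$$

**Concentration.** Fix a tester $i$, and let $\bar\pi_i$ be the average of $\pi_i$ over $W$. Under a random map $v\mapsto av+b$, two distinct items receive a uniform pair of distinct residues. If their thresholds admit $N\le N'$ residues, both are high with probability $N(N'-1)/(m(m-1))\le NN'/m^2$.

Thus, conditional on $i$, the variance of $X$ is at most $1/(4K)$. Its mean is within $1/m\le\theta/2$ of $\bar\pi_i$. Chebyshev's inequality gives
$$\Pr[\,|X-\bar\pi_i|>\theta\mid i\,]\le\frac1{\theta^2K}\le\xi.$$
Call an agent *typical* if $|X-\bar\pi_i|\le\theta$.

**Lower bound on OPT.** Choose $W$ among the copies of an optimal set of $\kappa$ objects. Suppose tester $i$ approves all these objects. Then a typical agent of $i$ has $X\ge c+\theta$ if $c+2\theta<1$, and $X=1$ otherwise. In both cases $\Psi(X)\ge\Psi_0+\Delta$.

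Every other typical agent has $X\ge g-\theta\ge c-2\tau$. By (2),
$$\mathbb E\Psi(X)\ge\Psi_0+\Delta\cdot\mathrm{val}-2\xi.$$
Now (4) gives $\mathrm{OPT}\ge B+C\cdot\mathrm{val}-3\xi$.

**Upper bound on OPT.** Let $W$ be any committee. Call a tester *good* if it approves all but at most $\zeta K$ members of $W$, and let $\nu$ be the fraction of good testers. We claim that $\nu\le\mathrm{val}+\xi$.

Regard each filler as a separate object. Draw $\kappa$ members of $W$ in turn, each uniformly among those whose object has not yet been drawn. At each step the number of available members is at least
$$K-(\kappa-1)\lceil K/\kappa\rceil\ge K/(2\kappa).$$
A good tester therefore approves all the draws with probability at least $1-2\kappa^2\zeta=1-\xi$. For every outcome, at most a $\mathrm{val}$ fraction of the testers approve all the draws. Hence $\nu(1-\xi)\le\mathrm{val}$, which proves the claim.

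A tester that is not good has $\bar\pi_i\le c+2\theta-\zeta\tau=c-2\theta$, so its typical agents have $\Psi(X)\le\Psi_0$. All typical agents have $X\le c+3\theta\le c+2\tau$. By (2),
$$\mathbb E\Psi(X)\le\Psi_0+\nu\Delta+2\xi\le\Psi_0+\Delta\cdot\mathrm{val}+3\xi.$$
Now (3) gives $\mathrm{OPT}\le B+C\cdot\mathrm{val}+3\xi$.

Finally, for $K$-median weights we have $c=1$, $\Psi_0=0$ and $\Delta=1$. Thus $B=\tau\le\xi$ and $C=1-\tau$, which gives the last assertion. ∎

**Proof of Theorem 1(b).** Since $\mathcal A$ is not diffuse, there are rationals $\delta,\mu\in(0,1)$ with the following property: for every $\eta>0$, some vector in $\mathcal A$ of length at least $1/\eta$ has a $(\delta,\eta)$-window of weight at least $\mu$. Put $\xi=10^{-5}\delta\mu/20$.

Given an instance from Lemma 9, enumerate $\mathcal A$ until such a vector appears for $\eta=\eta(\kappa)$. This use of enumeration follows Grohe [14]. The search time, and hence $K$, is bounded by a computable function of $\kappa$.

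Apply Lemma 10, and note that $10^{-5}C\ge10\xi$. If $\mathrm{val}\ge p$, a $(1-\xi)$-approximation returns a score of at least $B+Cp-4\xi$. If $\mathrm{val}\le p-10^{-5}$, every score is at most $B+Cp-7\xi$. Such an algorithm with the stated running time would therefore imply FPT = W[1]. ∎

**Proof of Theorem 1(c).** Suppose a rational ratio $\rho\in(0,1)$ is achievable. Choose a constant $d$ with $(1-10^{-5})^d\le\rho/4$. In Lemma 9, replace the testers by $d$-tuples of testers, where a tuple approves an object if all its entries do. The value becomes $\mathrm{val}^d$, which is either at least $p^d$ or at most $\rho p^d/4$.

Apply Lemma 10 with $\delta=1$, $\xi=\rho2^{-d}/20$ and $K=\lceil1/\eta(\kappa)\rceil$. Then $4\xi\le\rho p^d/5$. The algorithm returns at least $0.8\rho p^d$ in the first case and at most $0.45\rho p^d$ in the second. Hence FPT = W[1]. ∎

## 6. The optimal rate for nonincreasing weights

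**Proof of Theorem 2(a).** Put $\alpha_{K+1}=0$ and $c_\ell=\ell(\alpha_\ell-\alpha_{\ell+1})$. The $c_\ell$ are nonnegative and sum to 1. The function
$$\phi(y)=\sum_{\ell=1}^Kc_\ell\,\frac{\min(y,\ell)}{\ell}$$
is concave, agrees with $\Phi$ at nonnegative integers, and satisfies $\phi(y)\ge y/K$ on $[0,K]$.

By linear programming, find $x\in P_K$ maximizing $\mathbb E\,\phi(x(T))$. The maximum is at least OPT. Set $\lambda=1/\sqrt K$ and $z_a=(1-\lambda)x_a+\lambda K/m$, computing exactly in $\mathbb Q(\sqrt K)$. Concavity and $\mathbb E|T|=m/2$ give
$$\mathbb E\,\phi(z(T))\ge(1-\lambda)\mathrm{OPT}+\lambda/2.\tag{5}$$

Let $S$ contain each item $a$ independently with probability $z_a$, and define $M(z)=\mathbb E\,\phi(|S\cap T|)$. We show that this rounding loses at most $\lambda/2$.

Fix $\ell$ and an agent, and number the items in that agent's order. Let $Y_t=|S\cap[t]|$ and $b_t=(\ell-z([t]))_+$. The loss at prefix $t$ is
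$$\epsilon_t=\min(z([t]),\ell)-\mathbb E\min(Y_t,\ell)=\mathbb E(\ell-Y_t)_+-b_t,$$
which is nonnegative by Jensen's inequality.

The count $Y_t$ leaves each value at most once. By independence,
$$\sum_{t=0}^{m-1}z_{t+1}\,\mathbb E(\ell-Y_t)_+=\mathbb E\sum_{t=0}^{m-1}(Y_{t+1}-Y_t)(\ell-Y_t)_+\le\frac{\ell(\ell+1)}2.\tag{6}$$

On the other hand, $b_t-b_{t+1}=\min(z_{t+1},b_t)$. In both cases of this minimum,
$$z_{t+1}b_t\ge\tfrac12(b_t^2-b_{t+1}^2)+\tfrac12z_{t+1}(b_t-b_{t+1}).$$
Every coordinate of $z$ is at least $d=\lambda K/m$. Since $b_0=\ell$ and $b_m=0$, summing gives $\sum_tz_{t+1}b_t\ge(\ell^2+d\ell)/2$.

Subtracting this from (6) yields $d\sum_t\epsilon_t\le\ell(1-d)/2$. Therefore
$$\frac1{m-1}\sum_{t=1}^{m-1}\frac{\epsilon_t}{\ell}\le\frac{m-\lambda K}{2\lambda K(m-1)}\le\frac1{2\lambda K}=\frac\lambda2.$$
Average over the agents, and over $\ell$ with weights $c_\ell$. Together with (5), this gives $M(z)\ge(1-\lambda)\mathrm{OPT}$.

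The function $M$ is multilinear and can be evaluated in polynomial time by dynamic programming. Its mixed second derivatives are nonpositive because $\phi$ is concave. So $M$ is convex along every direction $e_a-e_b$. Pipage rounding now produces $W$ with $F(W)\ge(1-1/\sqrt K)\,\mathrm{OPT}$. ∎

For the lower bound we use the following theorem of Petrank [15]. There is $\gamma_0\in(0,1)$ such that, given a 3-dimensional matching instance with three parts of size $K$, it is NP-hard to distinguish the case that a perfect matching exists from the case that every matching has size at most $(1-\gamma_0)K$. Our amplification by signs is inspired by the discrepancy hardness proof of Charikar, Newman and Nikolov [16].

**Proof of Theorem 2(b).** By taking two disjoint copies of the instance, we may assume $K$ is even. We may also assume there are $R\ge K$ triples. The items are the triples and $N=8KR$ fillers. Create one agent for every combination of:

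* one of the three parts;
* a pairing of that part, taken from a fixed decomposition of its complete graph into $K-1$ perfect matchings;
* a vector $\sigma\in\{\pm1\}^{K/2}$ from a polynomial-size 4-wise independent sample space [17];
* a cyclic shift of a fixed order of the fillers.

The signs select one element from each pair. The agent ranks first the triples containing a selected element, then the fillers in shifted order, and then the remaining triples. For $K/2$-best weights, (1) reads
$$1-F(W)=\frac2K\,\mathbb E\,(K/2-|W\cap T|)_+.\tag{7}$$

**Completeness.** Let $W$ be a perfect matching. Every prefix ending at a filler contains exactly $K/2$ members of $W$. Thus $1-F(W)\le R/(m-1)\le1/K$.

**Soundness.** Suppose every matching has size at most $(1-\gamma_0)K$. Let $W$ be a committee with $f$ fillers, and let $n_v$ be the number of its triples that contain $v$. For a given part and pairing, let $d=(d_1,\dots,d_{K/2})$ list the differences of the counts $n_v$ within the pairs. Put $\Sigma=\sum_h\sigma_hd_h$. The agent's first group contains $(K-f+\Sigma)/2$ members of $W$.

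Consider a prefix ending at the $j$-th filler of the ranking, where $1\le j\le N/4$. Such prefixes make up at least a fifth of all prefixes. On average over the shifts, this prefix contains at most $f/4$ fillers of $W$. By Jensen's inequality, its deficit $(K/2-|W\cap T|)_+$, averaged over shifts and signs, is at least
$$\mathbb E_\sigma\Big(\frac f4-\frac\Sigma2\Big)_+\ge\max\Big(\frac f4,\frac{\mathbb E|\Sigma|}4\Big)\ge\max\Big(\frac f4,\frac{\|d\|_2}{4\sqrt3}\Big).$$
The last step is Hölder's inequality, using $\mathbb E\Sigma^2=\|d\|_2^2$ and $\mathbb E\Sigma^4\le3\|d\|_2^4$.

If $f\ge K/2$, then (7) gives $1-F(W)\ge1/20$. So assume $f<K/2$.

Let $u$ be the largest number of elements left uncovered by $W$ in any one part. In each part, choose one representative triple of $W$ for every covered element. At least $K-3u$ triples are representatives in all three parts, and these form a matching. Hence $u\ge\gamma_0K/3$.

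Fix a part with $u$ uncovered elements and choose its pairing at random. Let $Z$ be the sum of $n_v$ over the elements $v$ whose partner is uncovered. Then
$$Z\le K,\qquad Z\le\|d\|_1\le\|d\|_2^2,\qquad\mathbb EZ=\frac{(K-f)u}{K-1}\ge\frac{\gamma_0K}6,$$
where $\|d\|_1\le\|d\|_2^2$ holds because $d$ is integral. It follows that $\mathbb E\|d\|_2\ge\mathbb EZ/\sqrt K\ge\gamma_0\sqrt K/6$. By (7),
$$1-F(W)\ge\frac2K\cdot\frac13\cdot\frac15\cdot\frac{\gamma_0\sqrt K}{24\sqrt3}\ge\frac{\gamma_0}{400\sqrt K}.$$

Take $c=\gamma_0/800$. For $K>c^{-2}$, a $(1-c/\sqrt K)$-approximation returns more than $1-2c/\sqrt K$ if there is a perfect matching, and at most that value in the soundness case. Instances with smaller $K$ are solved by enumeration. ∎

## References

1. P. Skowron, P. Faliszewski, J. Lang. Finding a collective set of items: From proportional multirepresentation to group recommendation. arXiv:1402.3044; *Artificial Intelligence*, 2016.
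2. S. Barman, O. Fawzi, P. Fermé. Tight approximation guarantees for concave coverage problems. STACS 2021; arXiv:2010.00970.
3. S. Dudycz, P. Manurangsi, J. Marcinkowski, K. Sornat. Tight approximation for proportional approval voting. IJCAI 2020.
4. S. Barman, O. Fawzi, S. Ghoshal, E. Gürpınar. Tight approximation bounds for maximum multi-coverage. *Mathematical Programming* 192, 2022.
5. K. Munagala, Z. Shen, K. Wang. Optimal algorithms for multiwinner elections and the Chamberlin–Courant rule. EC 2021; arXiv:2106.00091.
6. P. Chalermsook, M. Cygan, G. Kortsarz, B. Laekhanukit, P. Manurangsi, D. Nanongkai, L. Trevisan. From Gap-ETH to FPT-inapproximability: Clique, dominating set, and more. arXiv:1708.04218.
7. P. Manurangsi, A. Rubinstein, T. Schramm. The strongish planted clique hypothesis and its consequences. arXiv:2011.05555.
8. MIT Hardness Group, J. Brunner, E. D. Demaine, F. Frei, T. Gomez, M. Hecher, J. Li, J. Lynch. ETH is dead, long live SH. arXiv:2611.02650.
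9. A. Ageev, M. Sviridenko. Pipage rounding: A new method of constructing algorithms with proven performance guarantee. *Journal of Combinatorial Optimization* 8, 2004.
10. S. Arora, D. Karger, M. Karpinski. Polynomial time approximation schemes for dense instances of NP-hard problems. STOC 1995.
11. B. Lin. The parameterized complexity of $k$-Biclique. SODA 2015.
12. B. Bukh. Random algebraic construction of extremal graphs. *Bulletin of the London Mathematical Society* 47, 2015.
13. M. Blum, M. Luby, R. Rubinfeld. Self-testing/correcting with applications to numerical problems. *Journal of Computer and System Sciences* 47, 1993.
14. M. Grohe. The complexity of homomorphism and constraint satisfaction problems seen from the other side. *Journal of the ACM* 54, 2007.
15. E. Petrank. The hardness of approximation: Gap location. *Computational Complexity* 4, 133–157, 1994.
16. M. Charikar, A. Newman, A. Nikolov. Tight hardness results for minimizing discrepancy. SODA 2011.
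17. N. Alon, L. Babai, A. Itai. A fast and simple randomized parallel algorithm for the maximal independent set problem. *Journal of Algorithms* 7, 1986.
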